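\documentclass[10pt,reqno]{amsproc}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\colim}{colim}
\newcommand{\nerv}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\zO}{\bar\Omega}
\newcommand{\zL}{\bar L}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{^{\mathrm{lo}}}

\title[Cohomology with Weak Complicial Coefficients]
      {Non-Abelian Cohomology with Weak Complicial Coefficients\\
       Tori, Large Manifolds and Orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

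\begin{document}

\begin{abstract}
  In the non-abelian cohomology of Roberts and Street, a cocycle is a
  simplicial map into the nerve of an $\omega$-category. If the cells of
  the coefficients are not invertible, one must usually subdivide before
  a homotopy class of maps into their classifying space is represented
  by a cocycle. We ask when this is unnecessary for monoidal
  coefficients. On tori it is unnecessary for all grouplike
  coefficients, and cocycles on one fixed $d$-torus, subject to three
  relations, present the $d$th homotopy group of any monoidal weak
  complicial set. On a closed oriented manifold, the top dimensional
  classes are cocycles for all symmetric monoidal coefficients if and
  only if the manifold is {\em large}, in a sense which goes back to
  Gromov and Lawson. The same holds for all monoidal coefficients if and
  only if it is large in an order preserving way. For $3$-manifolds, the
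  first condition says that there is no metric of positive scalar
  curvature, and the second that some aspherical prime summand has a
  left-orderable fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and History}

Complicial sets began as a tool for cohomology. Roberts~\cite{Roberts}
argued that the coefficients of a non-abelian cohomology theory should
be $\omega$-categories. Street~\cite{Street87,Street04} made the cocycle
conditions precise by constructing the nerve of an $\omega$-category, so
that a cocycle on a simplicial set $Y$ became a simplicial map from $Y$
into that nerve. Verity~\cite{Verity} then developed the homotopy theory
of the {\em weak complicial sets}, which play the part of such nerves
for weak $\omega$-categories. Their standing as a model of higher
categories has since been confirmed by Loubaton~\cite{Loubaton} (see
also~\cite{ORW}). Here we return to the question with which the subject
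started, and ask what this cohomology computes.

Every cocycle $Y\to A$ realises to a continuous map, so the set $H(Y;A)$
of cohomology classes maps to the set $[|Y|,|A|]$ of homotopy
classes. This is a bijection if $A$ is a Kan complex. Otherwise Kan's
theorem~\cite{Kan} represents a homotopy class by a cocycle only after
$Y$ has been subdivided, and there is no bound on the number of
subdivisions required. The usual remedies supply $A$ with a substitute
for inverses, such as a calculus of fractions~\cite{LTW}, a partial
model structure~\cite{MO} or adjoints in every
dimension~\cite{Heine}. Simpson's version of the
theory~\cite[\S10]{Simpson} avoids the difficulty, since its cocycles
are defined on the fundamental $n$-groupoid of $Y$.

We assume no inverses for the cells of our coefficients. We ask instead
that they carry a multiplication, as the endomorphisms of an object in a
higher category always do. The need for subdivision then turns out to be
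governed by the large scale geometry of the fundamental group of $Y$. To
state our results, let $Z$ be the circle made of two parallel edges.
\begin{enumerate}[label=(\Alph*)]
\item If $G$ is a grouplike monoidal weak complicial set then every
  continuous map from the $d$-torus to $|G|$ is homotopic to a cocycle
  on $Z^d$ (theorem~\ref{torus.thm}).
\item For any monoidal $G$, the group $\pi_d|G|$ has a presentation
  whose generators are normalised cocycles on $Z^d$ and whose relations
  have three fixed forms (theorem~\ref{pres.thm}). If $G$ is symmetric
  and grouplike then no normalisation is needed
  (theorem~\ref{sym.thm}).
\item Let $K$ triangulate a closed oriented $d$-manifold $M$. The
  classes $M\to S^d\to|G|$ are cocycles on $K$ for all symmetric
  monoidal $G$ if and only if $K$ is {\em large}, and for all monoidal
  $G$ if and only if $K$ is {\em orderly large\/}
  (theorem~\ref{char.thm}). These conditions depend only on the class of
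  $M$ in the homology of its fundamental group, and they force that
  class to be non-zero (theorem~\ref{group.thm}).
\item A $3$-manifold is large if and only if it has no metric of
  positive scalar curvature. It is orderly large if and only if it has
  an aspherical prime summand with left-orderable fundamental group
  (theorem~\ref{three.thm}).
\end{enumerate}
So the smallest torus already carries enough cocycles, while no
triangulation of a sphere does, however fine it may be. On a hyperbolic
$3$-manifold, the difference between commutative and non-commutative
coefficients detects the orderability of the fundamental group.

The closest precedent for (B) is Grayson's presentation of the
$K$-groups of an exact category by binary multicomplexes~\cite{Grayson},
together with the theorem of Kasprowski and Winges~\cite{KW} that
complexes of bounded length suffice. Our generators are binary cubes
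too, but they need no exact or additive structure, and they also present
unstable homotopy groups. Largeness is a variant of the enlargeability
of Gromov and Lawson~\cite{GL} in which coverings are replaced by
immersions, as they are in~\cite{Gromov}. Theorem~\ref{group.thm} is
modelled on the results of Hanke and Schick~\cite{HS} and of Brunnbauer
and Hanke~\cite{BH} for enlargeable manifolds. We know of no earlier
link between these notions, or orderability, and the existence of
cocycles.

Our method is to spread a finely subdivided cocycle out over a large
covering, where it becomes coarse, and then to multiply its values along
the fibres. For finite coverings and commutative coefficients this
product is the transfer of Kahn and Priddy~\cite{KP}, and the use of
expanding coverings of tori to gain control is familiar from the work of
Farrell and Hsiang~\cite{FH}. If the coefficients do not commute then
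the fibres have to be ordered, and that is how orderability enters.

We do not give a complete calculation of Roberts--Street
cohomology. Away from tori we treat only the classes of top dimension,
and only the question of their existence. In dimensions above three we
do not reduce largeness to a purely algebraic condition.

Section~\ref{cocycle.sec} introduces cocycles and their
transfers. Section~\ref{torus.sec} proves (A) and (B), and applies them
to algebraic $K$-theory and to the homotopy groups of
spheres. Section~\ref{manifold.sec}, which can be read independently of
it, proves (C) and (D). The appendix supplies a lemma on zigzag paths.

\section{Cocycles and their Transfers}
\label{cocycle.sec}

Here we fix our coefficients and describe the one operation on cocycles
that we shall need.

\subsection{Monoidal Coefficients}

\begin{defn}[cocycles]
  Let $A$ be a weak complicial set and give the simplicial set $Y$ its
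  minimal stratification. A stratified map $Y\to A$ is then just a map
  of the underlying simplicial sets, and we call it a {\em cocycle\/} on
  $Y$. Two cocycles are {\em cohomologous}, written $z\sim z'$, if they
  are joined by a finite zigzag of cocycles on $Y\times\Delta[1]$. This
  is the concordance relation of~\cite{BBK}, and for the nerve of a
  category it is generated by natural transformations. The set of
  classes is $H(Y;A)=\pi_0(A^Y)$, where $A^Y$ is the simplicial function
  complex. Realisation gives {\em comparison maps}
  \begin{equation*}
    A^Y\longrightarrow\Sing\Map(|Y|,|A|),\qquad
    H(Y;A)\longrightarrow[|Y|,|A|].
  \end{equation*}
  These definitions make sense for any simplicial set $A$.
\end{defn}

\begin{defn}[monoids and symmetric monoids]
  A {\em monoidal\/} weak complicial set is one with a monoid structure
  for the cartesian product, that is to say a complicial Gray-category
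  with one object~\cite{Verity}. Our positive results use only the
  underlying simplicial set, so we state them for simplicial monoids. We
  simply call these {\em monoids}, and base them at their units $1$. A
  monoid $G$ is {\em grouplike\/} if $\pi_0G$ is a group.

  A {\em symmetric monoid\/} is an algebra for the Barratt--Eccles
  operad~\cite{BE}. Such an algebra assigns an $n$-simplex
  $\bigoplus_e g_e$ to each finite family $(g_e)_{e\in E}$ of
  $n$-simplices and each list $<_0,\dots,<_n$ of total orders on
  $E$. These sums commute with simplicial operators and with
  re-indexing, they act trivially on singletons, and they iterate by
  lexicographic substitution of orders. Constant lists of orders define
  a homotopy commutative monoid structure, and terms equal to $1$ may be
  omitted from any sum.

  If $G$ is a (symmetric) monoid then so are $G^Y$ and the Kan complex
  $\Sing|G|$, and the weak equivalence $G\to\Sing|G|$ preserves this
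  structure.
\end{defn}

\begin{eg}[categories and their deloopings]\label{deloop.eg}
  The nerve $\nerv\mathcal{M}$ of a strict monoidal category is a
  monoidal weak complicial set, and it is symmetric if $\mathcal{M}$ is
  permutative.

  We may also regard a permutative category $\mathcal{M}$ as a
  $2$-category with one object and take its Street nerve
  $\mathbf{B}\mathcal{M}$. An $n$-simplex of this consists of objects
  $a_{ij}$ for $i\leq j$ in $[n]$, with $a_{ii}=0$, and coassociative
  arrows $a_{ik}\to a_{ij}\oplus a_{jk}$ which are identities when $i=j$
  or $j=k$. To sum a family of simplices $a^e$, add the objects
  $a^e_{ij}$ in the order $<_i$, then add the structure arrows and
  follow them by the evident permutations. The coherence theorem for
  permutative categories shows that this makes $\mathbf{B}\mathcal{M}$ a
  connected symmetric monoid. Its realisation is the bar construction on
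  $|\nerv\mathcal{M}|$~\cite{BC}, so that
  $\pi_{n+1}|\mathbf{B}\mathcal{M}|=K_n(\mathcal{M})$.
\end{eg}

\subsection{Transfers}

\begin{defn}[partial coverings]
  A simplicial map $p\colon U\to Y$ is a {\em partial covering\/} if any
  two simplices of $U$ which have the same image, and the same $i$th
  vertex for some $i$, are equal. A vertex $x$ of $U$ is {\em
    interior\/} if, for all $i$, every simplex of $Y$ with $i$th vertex
  $p(x)$ has a lift with $i$th vertex $x$. We write $\partial U$ for the
  simplicial subset of those simplices which have no interior vertex. So
  $p$ is a covering exactly when $\partial U$ is empty.

  We say that $p$ is {\em ordered\/} if its fibres over vertices carry
  total orders for which any two lifts of an edge have their sources in
  the same order as their targets.
\end{defn}

\begin{defn}[transfers]
  Let $p\colon U\to Y$ be a partial covering and let $G$ be a
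  monoid. Assume either that $p$ is ordered or that $G$ is symmetric,
  and in the latter case choose any total orders on the fibres over
  vertices. A cocycle $z\colon U\to G$ is {\em admissible\/} if it takes
  the value $1$ on $\partial U$ and on all but finitely many lifts of
  each simplex of $Y$. Its {\em transfer\/} is defined by
  \begin{equation*}
    (p_!z)(y)=\bigoplus_{p(x)=y}z(x),
  \end{equation*}
  where $<_i$ compares lifts of $y$ by their $i$th vertices. If $p$ is
  ordered then these orders all agree, and the sum is an ordered product
  in the monoid $G$.

  A simplicial operator $\theta$ maps the lifts of $y$ injectively to
  those of $y\cdot\theta$, respecting the orders. Its image contains
  every lift which has an interior vertex, and so every lift on which
  $z\neq1$. It follows that $p_!z$ is a cocycle on $Y$.
\end{defn}

\begin{obs}[properties of transfers]\label{transfer.obs}
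  Transfers are natural in $G$ and commute with pullback along maps into
  $Y$. Applying them to $p\times\Delta[1]$, we see that they carry
  admissible homotopies to homotopies. If $G$ is symmetric then we may
  use different orders at the two ends of the cylinder, so the class of
  $p_!z$ is independent of that choice. Taking lexicographic orders, we
  now find that $(qp)_!z\sim q_!p_!z$ for finite coverings $p$ and $q$,
  that transfer along a disjoint union is the product of the transfers,
  and that $p_!(zz')\sim(p_!z)(p_!z')$.
\end{obs}

\section{Cocycles on Tori}
\label{torus.sec}

Throughout this section $d\geq1$, and $T^d$ is the topological torus.

\subsection{Periodisation}

\begin{notation}[zigzags]\label{zigzag.not}
  Let $R$ be the nerve of the partial order on $\ZZ$ in which $2k$ lies
  below $2k-1$ and $2k+1$. For $n\geq0$ let $I_n\subset R$ be the
  interval from $-2n$ to $2n+2$, a string of $2n+1$ cospans. Identifying
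  its ends gives the circle $Z_n=R/(4n+2)\ZZ$. The circle $Z=Z_0$ has
  two vertices and two parallel edges $0\to1$. We write
  $p\colon Z_n\to Z$ for the evident covering, and we write
  $c\colon I_{n+1}\to I_n$ and $c\colon Z_{n+1}\to Z_n$ for the maps
  which collapse the first and last cospans of $I_{n+1}$.

  For a simplicial set $B$ put $\zL B=\colim_nB^{Z_n}$. If $B$ is based,
  let $\zO B\subset\zL B$ be the subset of based loops. Equivalently,
  $\zO B$ consists of the maps $R\to B$ of finite support.
\end{notation}

\begin{obs}[zigzags compute loop spaces]\label{loops.obs}
  By lemma~\ref{path.lem}, $\zO B$ and $\zL B$ are models for the based
  and free loop spaces of $|B|$. So both functors preserve weak
  equivalences, and if $B$ is a Kan complex then the loops defined on
  $Z$ form weakly equivalent subsets of them. On iterating, we find that
  the maps $R^d\to B$ of finite support form a model $\zO^dB$ for
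  $\Omega^d|B|$, and that
  \begin{equation}\label{colim.eq}
    \colim_{n_1,\dots,n_d}H(Z_{n_1}\times\dots\times Z_{n_d};B)
    \cong[T^d,|B|].
  \end{equation}
\end{obs}

\begin{defn}[periodisation]
  The lexicographic order on $\ZZ^d$ is invariant under translation, so
  it makes $R^d\to Z^d$ an ordered covering. For any monoid $G$,
  transfer along this covering defines a simplicial map
  \begin{equation*}
    \per\colon\zO^dG\longrightarrow G^{Z^d},\qquad
    \per(z)(y)=\prod_{j\in\ZZ^d}z(y+2j).
  \end{equation*}
\end{defn}

\begin{thm}\label{torus.thm}
  For any monoid $G$, the composite of $\per$ with the comparison map is
  homotopic to the map $\Omega^d|G|\to\Map(T^d,|G|)$ induced by the
  collapse $T^d\to S^d$. If $G$ is grouplike then the comparison map
  from $G^{Z^d}$ to $\Map(T^d,|G|)$ has a section up to homotopy. In
  particular, $H(Z^d;G)\to[T^d,|G|]$ is then surjective.
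\end{thm}

\begin{proof}
  Both maps in the first statement are natural, so we may replace $G$ by
  the Kan complex $\Sing|G|$. The maps supported in the interior of
  $I_0^d$ then form a weakly equivalent subset of $\zO^dG$. On that
  subset the defining product has at most one non-trivial factor, so
  $\per$ is composition with the collapse $Z^d\to I_0^d/\partial I_0^d$.

  If $X$ is a grouplike topological monoid then pointwise multiplication
  gives a weak equivalence $\Omega X\times X\to\Map(S^1,X)$. By
  induction on $d$ we get a weak equivalence
  \begin{equation*}
    \prod_{J\subseteq\{1,\dots,d\}}\Omega^{|J|}X\longrightarrow\Map(T^d,X),
  \end{equation*}
  which pulls the factors back along the maps $T^d\to T^J\to S^{|J|}$
  and multiplies them in a suitable fixed order. For $X=|G|$ the first
  statement lifts each factor to $G^{Z^d}$, and the product of these
  lifts gives the required section.
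\end{proof}

\subsection{Generators and Relations}

\begin{defn}[the toric groups of a monoid]
  Let $\Theta$ be the graph with three parallel edges numbered $0,1,2$,
  and put $\Theta_i=Z^{i-1}\times\Theta\times Z^{d-i}$. A cocycle $w$ on
  $\Theta_i$ restricts to three cocycles $w_{01}$, $w_{12}$ and $w_{02}$
  on $Z^d$. We define $P_d(G)$ to be the abelian group with a generator
  $[z]$ for each cocycle $z\colon Z^d\to G$ and the relations
  \begin{enumerate}[label=(R\arabic*)]
  \item $[zz']=[z]+[z']$,
  \item $[z]=[z']$ whenever $z\sim z'$, and
  \item $[w_{02}]=[w_{01}]+[w_{12}]$ for each cocycle $w$ on each
    $\Theta_i$.
  \end{enumerate}
  By (R3), $[z]=0$ whenever $z$ takes the same values on the two edges
  of some factor $Z$. We call such cocycles {\em degenerate}.

  A cocycle on $Z^d$ or $\Theta_i$ is {\em normalised\/} if its
  restriction to the slice on which the last coordinate is the vertex
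  $0$ is cohomologous to the constant cocycle $1$. We define
  $P^\circ_d(G)$ by the same presentation, using normalised cocycles
  only.
\end{defn}

\begin{lemma}[dimension one]\label{one.lem}
  Let $B$ be a monoid which is either connected, or grouplike and
  homotopy commutative. Then periodisation induces a natural isomorphism
  $\pi_1B\cong P_1(B)$.
\end{lemma}

\begin{proof}
  A generator of $P_1(B)$ is a pair $[\alpha,\beta]$ of parallel
  edges. Under either hypothesis the group $[S^1,|B|]$ is the direct
  product $\pi_1B\times\pi_0B$, and we let $\phi[\alpha,\beta]$ be the
  first coordinate of the loop $\alpha\beta^{-1}$. This respects (R1)
  and (R2). It also respects (R3), since a map $|\Theta|\to|B|$ becomes
  homotopic to a based map when we multiply it by a suitable constant,
  and for based maps (R3) expresses the concatenation of loops.

  Periodisation gives a map $\psi\colon\pi_1B=\pi_0\zO B\to P_1(B)$, and
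  $\phi\psi$ is the identity by theorem~\ref{torus.thm}. Any two classes
  have representatives $z$ and $z'$ which are supported to the left and
  to the right of $0$ respectively, and then
  $\per(zz')=\per(z)\per(z')$. So $\psi$ is a homomorphism, and it
  remains to show that it is surjective.

  Let $\alpha$ and $\beta$ be parallel edges with source $x$. After
  multiplying by a constant pair, we may assume that $x$ lies in the
  component of $1$. Choose a zigzag of cospans
  $x_{k-1}\xrightarrow{a_k}\cdot\xleftarrow{b_k}x_k$, for
  $1\leq k\leq m$, with $x_0=1$ and $x_m=x$. Let $\gamma(\alpha,\beta)$
  be the based loop which follows this zigzag, then the cospan
  $(\alpha,\beta)$, and then the zigzag in reverse. Writing
  $a=a_1\cdots a_m$ and $a'=a_m\cdots a_1$, and likewise for $b$, we
  have
  \begin{equation*}
    \per\gamma(\alpha,\beta)=(a\alpha b',\,b\beta a').
  \end{equation*}
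  The edge $a\beta b'$ is parallel to both of these, so (R3) and (R1)
  give
  \begin{equation*}
    [\per\gamma(\alpha,\beta)]
    =[a\alpha b',a\beta b']+[a\beta b',b\beta a']
    =[\alpha,\beta]+[\per\gamma(\beta,\beta)].
  \end{equation*}
  Hence $[\alpha,\beta]$ lies in the image of $\psi$.
\end{proof}

\begin{thm}\label{pres.thm}
  For every monoid $G$ there is a natural isomorphism
  $\pi_d|G|\cong P^\circ_d(G)$, and every element of this group is
  represented by a single generator.
\end{thm}

\begin{proof}
  A normalised cocycle on $Z^d$ is a map from $Z$ to the identity
  component of the monoid $G^{Z^{d-1}}$. If we impose only (R1), (R2)
  and the relations (R3) with $i=d$, then lemma~\ref{one.lem} identifies
  the resulting group with
  \begin{equation*}
    \pi_1\bigl(G^{Z^{d-1}}\bigr)=H(Z^{d-1};\zO G).
  \end{equation*}
  Now apply the same lemma to the identity component of $G^Y$, where
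  $Y=Z^{i-1}\times\Theta\times Z^{d-1-i}$ and $i<d$. By naturality, the
  remaining relations (R3) become exactly the relations (R3) for
  cocycles on $Z^{d-1}$ with values in $\zO G$. Thus
  $P_d^\circ(G)\cong P_{d-1}(\zO G)$, where we read $P_0$ as $\pi_0$.

  If $G'$ is a monoid of the form $\zO G''$ and $Y$ is finite, then
  $G'^{\,Y}=\zO(G''^{\,Y})$ is grouplike and homotopy commutative, by
  the Eckmann--Hilton argument. So the lemma applies to the whole of
  this monoid, and the same reasoning gives
  $P_k(G')\cong P_{k-1}(\zO G')$ for all $k\geq1$. By induction
  $P_d^\circ(G)\cong\pi_0\zO^dG=\pi_d|G|$. The inverse of each step is a
  periodisation, which carries generators to generators.
\end{proof}

\subsection{Symmetric Coefficients}

Normalisation is a condition which involves zigzags of unbounded
length. For symmetric coefficients we can remove it, because we may then
transfer along the finite coverings $Z_n\to Z$, which cannot be ordered
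when $n>0$.

\begin{lemma}[invariance under subdivision]\label{subdiv.lem}
  Let $G$ be a symmetric monoid, and let $z$ be a cocycle on the torus
  obtained from $Z^d$ by replacing one factor by $Z_n$. Then
  $[p_!c^*z]=[p_!z]$ in $P_d(G)$, where $p$ and $c$ act on that factor.
\end{lemma}

\begin{proof}
  We suppress the other factors from our notation. Let $E$ and $F$ be
  finite sets whose elements are labelled by vertices of $Z_n$. A {\em
    matching\/} is a bijection $\alpha\colon E\to F$ together with a
  choice, for each $e\in E$, of a possibly degenerate edge of $Z_n$ from
  the label of $e$ to that of $\alpha(e)$. Two matchings $\alpha$ and
  $\beta$ determine a finite covering $q$ of $Z$ with vertex set
  $E\sqcup F$, and a map $f$ from its total space to $Z_n$. Put
  $\langle\alpha,\beta\rangle=[q_!f^*z]$.

  This symbol is additive under disjoint unions, and it is unchanged if
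  we precompose both matchings with a label preserving permutation of
  $E$. Three matchings determine a covering of $\Theta$, so
  observation~\ref{transfer.obs} and (R3) give
  $\langle\alpha,\beta'\rangle=\langle\alpha,\beta\rangle+
  \langle\beta,\beta'\rangle$. For label preserving permutations
  $\sigma$ and $\tau$ we therefore have
  \begin{equation*}
    \langle\beta\sigma\tau,\beta\rangle
    =\langle\beta\sigma\tau,\beta\tau\rangle+\langle\beta\tau,\beta\rangle
    =\langle\beta\sigma,\beta\rangle+\langle\beta\tau,\beta\rangle .
  \end{equation*}
  So $\sigma\mapsto\langle\beta\sigma,\beta\rangle$ is a homomorphism to
  an abelian group. It vanishes on any $3$-cycle of elements with a
  common label, because such a cycle is a commutator.

  Now let $E$ and $F$ be the even and the odd vertices of $Z_{n+1}$,
  labelled by $c$, and let $\alpha$ and $\beta$ be the matchings which
  step to the right and to the left. Then
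  $\langle\alpha,\beta\rangle=[p_!c^*z]$. The part of $Z_{n+1}$ which
  $c$ collapses is a zigzag
  $e_0\to f_0\leftarrow e_1\to f_1\leftarrow e_2$. Let $\sigma$ be the
  $3$-cycle $e_0\mapsto e_1\mapsto e_2\mapsto e_0$. Both $\alpha$ and
  $\beta\sigma$ send $e_0$ to $f_0$ and $e_1$ to $f_1$, while
  $\beta\sigma(e_2)=\beta(e_0)$. So the covering defined by this pair
  consists of a copy of $Z_n$, on which $f$ is the identity, and two
  copies of $Z$, on which $f$ is constant. The latter contribute
  degenerate cocycles, and so
  \begin{equation*}
    [p_!c^*z]=\langle\alpha,\beta\sigma\rangle+
    \langle\beta\sigma,\beta\rangle=[p_!z].\qedhere
  \end{equation*}
\end{proof}

\begin{thm}\label{sym.thm}
  For every grouplike symmetric monoid $G$ there is a natural
  isomorphism $\pi_d|G|\cong P_d(G)$.
\end{thm}

\begin{proof}
  Put $X=|G|$, and let $D$ be the subgroup of the abelian group
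  $[T^d,X]$ generated by the classes which are independent of some
  coordinate. The splittings $[S^1\times Y,X]\cong[Y,X]\oplus[Y,\Omega
  X]$ show, by induction on $d$, that $\pi_dX\to[T^d,X]/D$ is an
  isomorphism. The relations (R3) hold in this quotient, by the first
  paragraph of the proof of lemma~\ref{one.lem} applied to
  $\Map(T^{d-1},X)$. So the comparison map induces a homomorphism
  $\phi\colon P_d(G)\to[T^d,X]/D$, which is surjective by
  theorem~\ref{torus.thm}.

  In the other direction, transfer to $Z^d$ gives homomorphisms
  $H(Z_{n_1}\times\dots\times Z_{n_d};G)\to P_d(G)$. These are
  compatible with the collapse of any one factor, as we see by first
  transferring in all of the other factors and then applying
  lemma~\ref{subdiv.lem}. By~\eqref{colim.eq} they define a homomorphism
  $\psi\colon[T^d,X]\to P_d(G)$. A class which is independent of the
  $i$th coordinate has a representative with $n_i=0$ which is constant
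  in that direction, and the transfer of this is degenerate. So $\psi$
  vanishes on $D$. Taking every $n_i=0$ we see that $\psi\phi$ is the
  identity, and so $\phi$ is an isomorphism.
\end{proof}

\begin{eg}[$K$-theory and homotopy groups of spheres]
  By example~\ref{deloop.eg}, any permutative category has
  $K_n(\mathcal{M})\cong P_{n+1}(\mathbf{B}\mathcal{M})$. For finite
  sets and bijections this presents the $n$th stable homotopy group of
  spheres. A generator assigns a finite set $S_f$ to each non-identity
  arrow $f$ of the finite category $(0\rightrightarrows1)^{n+1}$, and a
  bijection $S_{gf}\cong S_f\sqcup S_g$ to each composable pair of
  these, subject to associativity.

  Unstably, let $G$ be the free monoid on a based simplicial $n$-sphere
  with $n\geq1$. Then $|G|\simeq\Omega S^{n+1}$ by James's
  theorem~\cite{James}, so $\pi_{d+1}S^{n+1}\cong P^\circ_d(G)$.

  Theorem~\ref{sym.thm} fails if $G$ is not grouplike. The nerve of
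  finite sets and bijections has a trivial identity component, but the
  sign of a permutation maps its group $P_1$ onto $\ZZ/2$.
\end{eg}

\section{Cocycles on Manifolds}
\label{manifold.sec}

In this section $M$ is a closed connected oriented manifold of dimension
$d\geq2$, with fundamental group $\pi$. We fix a triangulation $K$ of
$M$ and make it a simplicial set by totally ordering its vertices.

\subsection{Large Manifolds}

\begin{defn}[adequate triangulations]
  For a monoid $G$ and $\alpha\in\pi_d|G|$, let $\alpha_M\in[M,|G|]$ be
  the composite of $\alpha$ with a map $M\to S^d$ of degree one. We say
  that $K$ is {\em adequate\/} for $G$ if every $\alpha_M$ is
  represented by a cocycle on $K$. If $|G|$ is $(d-1)$-connected then
  this says that $H(K;G)\to[M,|G|]$ is surjective.
\end{defn}

\begin{notation}[a cocycle on the sphere]
  Give $S^d\subset\RR^{d+1}$ its round metric and let $*$ be its north
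  pole. Fix a $d$-form of integral one which is supported in the open
  southern hemisphere. Points of $S^d$ at mutual distances less than
  $\pi/4$ span a spherical simplex, the radial projection of their
  affine simplex, and we let $\omega(y_0,\dots,y_d)$ be the integral of
  our form over it. By Stokes' theorem $\omega$ satisfies the cocycle
  identity on such tuples. If $\omega(y_0,\dots,y_d)\neq0$ then every
  $y_i$ is at a distance greater than $\pi/4$ from $*$.
\end{notation}

\begin{defn}[sheets]
  Let $0<\eps<\pi/4$. An {\em $\eps$-sheet\/} over a simplicial set $Y$
  is a partial covering $p\colon U\to Y$ with finite fibres, together
  with a {\em label\/} $f(x)\in S^d$ for each vertex $x$ of $U$, such
  that
  \begin{enumerate}[label=(\alph*)]
  \item the ends of each edge have labels less than $\eps$ apart, and
  \item every vertex whose label is at least $\eps$ away from $*$ is
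    interior.
  \end{enumerate}
  It determines a real $d$-cochain $u$ on $Y$, given by
  \begin{equation*}
    u(y)=\sum_{p(x)=y}\omega(f(x_0),\dots,f(x_d)),
  \end{equation*}
  where $x_0,\dots,x_d$ are the vertices of $x$. Only simplices with
  interior vertices contribute to this sum. So each contributing lift of
  a face of a $(d+1)$-simplex extends uniquely to a lift of that
  simplex, and it follows that $u$ is a cocycle. Sheets, their orderings
  and their cocycles all pull back along simplicial maps.

  The {\em degree\/} of a sheet over $K$ is $\langle u,[M]\rangle$. We
  say that $K$ is {\em large\/} if it has $\eps$-sheets of degree one
  for all $\eps$, and {\em orderly large\/} if these can be chosen to be
  ordered.
\end{defn}

\begin{obs}[hyperspherical coverings]\label{hyper.obs}
  Suppose that $M$ is Riemannian and has a covering $\hat M$ which is
  {\em hyperspherical\/} in the following sense: for each $\eps$ there
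  is an $\eps$-Lipschitz map $\hat M\to S^d$ of degree one which equals
  $*$ outside a compact set. Then $K$ is large. Indeed, the lifts of the
  simplices of $K$ have bounded diameters. So we may take $U$ to be a
  finite subcomplex of the lifted triangulation which contains the stars
  of all simplices meeting the support of such a map, and label its
  vertices by their values. The map is uniformly close to the one which
  interpolates these labels by spherical simplices, so the sheet has
  degree one.

  If monodromy preserves a total order on a fibre of $\hat M$ then these
  sheets are ordered. That is the case for the universal covering
  whenever $\pi$ is left-orderable. For instance, if $M$ is
  non-positively curved then the inverse of the exponential map of its
  universal covering is $1$-Lipschitz. So $K$ is large, and it is
  orderly large if $\pi$ is left-orderable.
\end{obs}

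\subsection{A Characterisation of Adequacy}

\begin{defn}[categories of words]\label{words.defn}
  Let $Q$ be the poset of faces of a triangulation of $S^d$ which has
  $*$ as a vertex. We define a category $\mathcal{S}(Q)$ whose objects
  are the finite words in $Q\setminus\{*\}$. An arrow $w\to w'$ is an
  injection $\iota$ of positions such that $w_i\leq w'_{\iota(i)}$ for
  all $i$, and $*<w'_j$ for all $j$ outside the image of $\iota$. The
  order preserving injections form a subcategory $\mathcal{W}(Q)$.

  Concatenation makes $\mathcal{S}(Q)$ permutative and $\mathcal{W}(Q)$
  strict monoidal. There is a functor $\eta$ from $Q$ to each of them,
  which sends $*$ to the empty word and any other face to a word of
  length one. Since $Q$ is connected, so are both categories.
\end{defn}

\begin{thm}\label{char.thm}
  The following are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $K$ is adequate for every symmetric monoid (resp.\ every
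    monoid),
  \item $K$ is adequate for the nerve of every connected permutative
    (resp.\ strict monoidal) category, and
  \item $K$ is large (resp.\ orderly large).
  \end{enumerate}
  In particular, these are equivalent to the adequacy of $K$ for all
  symmetric monoidal (resp.\ monoidal) weak complicial sets.
\end{thm}

\begin{proof}
  Clearly (i) implies (ii), and the final condition lies between them.

  To prove that (ii) implies (iii), fix $\eps$. Triangulate $S^d$ by
  spherical simplices of diameter less than $\eps$, with $*$ as a
  vertex, and identify each face in $Q$ with its barycentre. Let
  $\mathcal{C}$ be $\mathcal{S}(Q)$ (resp.\ $\mathcal{W}(Q)$). The pairs
  $(w,i)$, consisting of a word and a position in it, form the category
  of elements of a functor on $\mathcal{C}$ which takes arrows to
  injections. The nerve of this category of elements is therefore a
  partial covering of $\nerv\mathcal{C}$, and it is ordered if
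  $\mathcal{C}=\mathcal{W}(Q)$. Label $(w,i)$ by $w_i$. This vertex is
  interior unless $*<w_i$, in which case its label is within $\eps$ of
  $*$. So we have an $\eps$-sheet over $\nerv\mathcal{C}$. Its cocycle
  $u$ pulls back along $\eta$ to the cocycle $\omega$ on $\nerv Q$,
  which takes the value one on the fundamental class of
  $|\nerv Q|=S^d$. Now $\eta$ defines a class
  $\alpha\in\pi_d|\nerv\mathcal{C}|$, and by (ii) some cocycle
  $z\colon K\to\nerv\mathcal{C}$ represents $\alpha_M$. Then
  $\langle z^*u,[M]\rangle=1$, so the pullback of our sheet along $z$
  has degree one.

  To prove that (iii) implies (i), fix $\alpha\in\pi_d|G|$. By Kan's
  theorem~\cite{Kan}, it is represented by a based simplicial map
  $a\colon\nerv Q\to G$, where $Q$ is the poset of faces of some
  triangulation $S$ of $S^d$. Fix a map $\kappa\colon S^d\to S^d$ of
  degree one which sends the northern hemisphere to $*$. Take an
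  (ordered) $\eps$-sheet $p\colon U\to K$ of degree one, extend its
  labels over $|U|$ by spherical simplices, and let $g\colon|U|\to S^d$
  be the composite of this extension with $\kappa$.

  We first approximate $g$ by a simplicial map. Number the vertices of
  $K$ from $1$ to $m$ in order. For a vertex $x$ of $U$ which lies over
  the vertex $k$, let $B(x)$ be the union of the closed simplices of $U$
  which have a vertex within $m-k$ edges of $x$. If there is an edge
  from $x$ to $x'$ then $B(x')\subseteq B(x)$. Provided that $\eps$ is
  small enough, depending only on $m$, $S$ and $\kappa$, each set
  $g(B(x))$ lies in the open star of a vertex of $S$, and it equals
  $\{*\}$ when $x\in\partial U$. So
  \begin{equation*}
    \varphi(x)=\{v\in S_0\mid g(B(x))\text{ lies in the open star of }v\}
  \end{equation*}
  is a face of $S$. It increases along edges, and so defines a
  simplicial map $\varphi\colon U\to\nerv Q$ which sends $\partial U$ to
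  $*$. If $t$ is a point of a simplex of $U$ with last vertex $x$, then
  the smallest closed simplex of $S$ containing $g(t)$ contains the face
  $\varphi(x)$, and hence also the point $|\varphi|(t)$. Thus linear
  interpolation in $S$ is a homotopy from $g$ to $|\varphi|$ relative to
  $|\partial U|$.

  The cocycle $a\varphi$ is admissible, and we claim that
  $p_!(a\varphi)$ represents $\alpha_M$. By
  observation~\ref{transfer.obs} we may compute its class in $\Sing|G|$,
  where we are free to vary $g$ by any homotopy relative to
  $|\partial U|$. A partial covering takes non-degenerate simplices to
  non-degenerate simplices, so $U$ has dimension at most $d$. By
  cellular approximation we may therefore assume that $g$ is supported
  in small discs, one in each open $d$-simplex outside $\partial U$, and
  that these discs have disjoint images in $M$. At any point of $M$ at
  most one term of the transfer is then non-trivial. So the transfer is
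  $|a|\circ\bar g$, where $\bar g\colon M\to S^d$ agrees with $g$ on the
  images of the discs and is $*$ elsewhere.

  Finally, the sum of all lifts of the fundamental cycle of $K$ is a
  cycle of $U$ relative to $\partial U$, and the degree of $\bar g$ is
  the degree of $g$ on this relative cycle. The labels of $\partial U$
  lie in the northern hemisphere, so we may compute that degree by
  integrating our form. The result is $\langle u,[M]\rangle=1$, as
  required.
\end{proof}

\subsection{The Role of the Fundamental Group}

\begin{notation}
  Let $\pi\lo$ be the quotient of $\pi$ by the intersection of all
  normal subgroups with left-orderable quotient, counting the trivial
  group as left-orderable. It embeds in a product of left-orderable
  groups, so it is itself left-orderable. Recall also that a group which
  acts faithfully on a totally ordered set, preserving the order, is
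  left-orderable.

  Edge paths may traverse edges in either direction. In a partial
  covering, an edge path has at most one lift with a given starting
  vertex. We say that a vertex $x$ is {\em $r$-deep\/} if every edge
  path of length at most $r$ from $p(x)$ has a lift from $x$, all of
  whose vertices are interior. In a $\delta$-sheet, any vertex whose
  label is at least $(r+1)\delta$ away from $*$ is $r$-deep.
\end{notation}

\begin{lemma}[monodromy]\label{mono.lem}
  Let $\ell$ be a closed edge path in $K$ which is trivial in $\pi$
  (resp.\ in $\pi\lo$). Then there is an $r$ such that, in every partial
  covering (resp.\ ordered partial covering) of $K$, the lift of $\ell$
  from any $r$-deep vertex exists and is closed.
\end{lemma}

\begin{proof}
  If $\ell$ is trivial in $\pi$ then we may contract it by finitely many
  moves, each of which adds or removes a backtrack or passes across a
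  $2$-simplex. Let $r$ exceed the lengths of all of the paths which
  occur. These all lift from an $r$-deep vertex, and so do the
  $2$-simplices involved. Hence no move changes the end of the lift.

  For the second statement, suppose that for each large $r$ there is an
  ordered partial covering $U_r\to K$ with an $r$-deep vertex $x_r$ from
  which the lift of $\ell$ is not closed. Since $K$ is finite, an
  ultraproduct of the $U_r$ over a non-principal ultrafilter is an
  ordered partial covering of $K$. Every vertex in the component of
  $(x_r)$ is interior, so this component is an ordered covering. Its
  monodromy is an order preserving action of $\pi$ in which $\ell$ acts
  non-trivially. Thus $\ell$ is non-trivial in $\pi\lo$.
\end{proof}

\begin{thm}\label{group.thm}
  Suppose that $K$ is large (resp.\ orderly large) and put $\Gamma=\pi$
  (resp.\ $\Gamma=\pi\lo$). Then the image $\mu$ of $[M]$ in
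  $H_d(\Gamma;\QQ)$ is non-zero.

  Furthermore, suppose that $K'$ triangulates a closed connected
  oriented $d$-manifold $M'$, and that some homomorphism
  $\pi_1M'\to\Gamma$ carries the class of $M'$ to $\mu$. Then $K'$ is
  also large (resp.\ orderly large). In particular, neither property
  depends on the triangulation.
\end{thm}

\begin{proof}
  Let $\Pi$ be the groupoid whose objects are the vertices of $K$ and
  whose arrows are its edge paths, two paths being identified when they
  differ by a loop which is trivial in $\Gamma$. Then $\nerv\Pi$ is a
  Kan complex of type $K(\Gamma,1)$, and it receives a map from
  $K$. Let $W$ be any finite simplicial subset of $\nerv\Pi$ which
  contains the image of that map. We claim that, for every $\eps$, there
  is an (ordered) $\eps$-sheet over $W$ whose cocycle takes the value
  one on the image of $[M]$.

  Represent each edge $e$ of $W$ by an edge path $\ell_e$ in $K$, using
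  constant paths for degenerate edges. The following finitely many loops
  are trivial in $\Gamma$:
  \begin{itemize}
  \item $\ell_{e_{01}}\ell_{e_{12}}\ell_{e_{02}}^{-1}$, for each
    $2$-simplex of $W$ with edges $e_{ij}$, and
  \item $e\,\ell_{\bar e}^{-1}$, for each edge $e$ of $K$ with image
    $\bar e$ in $W$.
  \end{itemize}
  Choose an $r$ which bounds their lengths and for which
  lemma~\ref{mono.lem} applies to each of them. Put
  $\delta=\eps/(2r+1)$, and take an (ordered) $\delta$-sheet $U$ of
  degree one over $K$.

  We define $U'\to W$ as follows. If $y$ is an $n$-simplex of $W$ with
  edges $e_{ij}$, then a simplex over $y$ is a list $(x_0,\dots,x_n)$ of
  $r$-deep vertices of $U$, lying over the vertices of $y$, such that
  the lift of $\ell_{e_{ij}}$ from $x_i$ ends at $x_j$ for all
  $i<j$. Lifts of paths are unique, so this is a partial covering. It is
  ordered if $U$ is, and it inherits labels which differ by less than
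  $\eps$ along edges.

  Suppose that $x_i$ lies over the $i$th vertex of $y$ and that its
  label is at least $\eps$ away from $*$. Define the other $x_j$ by
  lifting the paths $\ell_{e_{ij}}$, or $\ell_{e_{ji}}^{-1}$, from
  $x_i$. Their labels are at least $(r+1)\delta$ away from $*$, so they
  are $r$-deep. Since the loops of the first kind have closed lifts,
  $(x_0,\dots,x_n)$ is a simplex of $U'$. Thus $x_i$ is interior, and
  $U'$ is an $\eps$-sheet. Since the loops of the second kind have
  closed lifts, a simplex of $K$ has the same contributing lifts in $U$
  and in $U'$. So the cocycle of $U'$ pulls back to that of $U$, which
  proves our claim.

  If $\mu$ were zero then we could choose $W$ so that the image of $[M]$
  was a rational boundary in it, contradicting the claim. For the second
  statement, realise the homomorphism by a simplicial map
  $K'\to\nerv\Pi$. Choose $W$ to contain its image, together with a
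  rational homology between the images of $[M']$ and $[M]$. The
  pullbacks to $K'$ of the sheets in the claim then have degree one.
\end{proof}

\subsection{Manifolds of Dimension Three}

\begin{recall}\label{three.rec}
  We use the following facts about closed connected oriented
  $3$-manifolds.
  \begin{enumerate}[label=(\alph*)]
  \item Each one is a connected sum of prime manifolds, and a prime
    manifold is $S^1\times S^2$, or has a finite fundamental group, or
    is irreducible and aspherical.
  \item Such a manifold has a metric of positive scalar curvature if and
    only if none of its prime summands is aspherical. This combines the
    work of Gromov and Lawson~\cite{GL} with that of Perelman
    (see~\cite{MT}).
  \item An aspherical one has a finite covering which contains an
    embedded, closed, two-sided, $\pi_1$-injective surface of positive
    genus (Agol~\cite{Agol}).
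  \item If the fundamental group of an irreducible one has a non-trivial
    homomorphism to a left-orderable group, then it is itself
    left-orderable (Boyer, Rolfsen and Wiest~\cite[Theorem~1.1]{BRW}).
  \end{enumerate}
\end{recall}

\begin{lemma}\label{asph.lem}
  The universal covering $\tilde Y$ of a closed oriented aspherical
  $3$-manifold $Y$ is hyperspherical.
\end{lemma}

\begin{proof}
  (following Gromov and Lawson~\cite{GL}) Take a surface $F$ as in (c)
  above, and let $Y'$ be the covering of $Y$ with fundamental group
  $\pi_1F$. Then $F$ embeds in $Y'$ by a homotopy equivalence, so there
  is a smooth retraction $\rho\colon Y'\to F$. Every loop in $Y'$ may be
  deformed into $F$ and then pushed off it, so $F$ separates $Y'$. The
  signed distance $t$ from $F$ is proper and $1$-Lipschitz. The map
  $(\rho,t)\colon Y'\to F\times\RR$ is proper, and it lifts to a proper
  map $(\tilde\rho,\tilde t)\colon\tilde Y\to\tilde F\times\RR$. A point
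  of $\tilde F\times\{0\}$ has a single, regular, preimage, so this lift
  has degree $\pm1$.

  Give $F$ a metric of non-positive curvature, so that there is a
  $1$-Lipschitz diffeomorphism $\lambda\colon\tilde F\to\RR^2$. For each
  $s>0$, the derivative of $\rho$ is bounded by some $C_s$ on the
  compact set $|t|\leq s$. Compose the map
  $(\lambda\tilde\rho/(sC_s),\,\tilde t/s)\colon\tilde Y\to\RR^3$ with a
  fixed Lipschitz map $\RR^3\to S^3$ of degree $\pm1$ which equals $*$
  outside $(-1,1)^3$. For the right choice of sign the composite has
  degree one. It has compact support, and its Lipschitz constant is
  $O(1/s)$.
\end{proof}

\begin{thm}\label{three.thm}
  Let $K$ be any triangulation of a closed connected oriented
  $3$-manifold $M$.
  \begin{enumerate}[label=(\roman*)]
  \item $K$ is adequate for every symmetric monoidal weak complicial set
    if and only if $M$ has an aspherical prime summand, that is, if and
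    only if $M$ has no metric of positive scalar curvature.
  \item $K$ is adequate for every monoidal weak complicial set if and
    only if $M$ has an aspherical prime summand whose fundamental group
    is left-orderable.
  \end{enumerate}
\end{thm}

\begin{proof}
  By theorem~\ref{char.thm} we must decide when $K$ is large and when it
  is orderly large. Suppose that $Y$ is an aspherical summand of $M$. By
  lemma~\ref{asph.lem} and observation~\ref{hyper.obs}, its
  triangulations are large, and they are orderly large if $\pi_1Y$ is
  left-orderable. The pinch map $M\to Y$ has degree one, so
  theorem~\ref{group.thm} transfers these properties to $K$.

  Conversely, suppose that $K$ is large (resp.\ orderly large). By
  theorem~\ref{group.thm} the class of $M$ is non-zero in
  $H_3(\Gamma;\QQ)$, where $\Gamma=\pi$ (resp.\ $\Gamma=\pi\lo$). This
  class is the sum of the images of the classes of the prime
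  summands. Those with finite or infinite cyclic fundamental group
  contribute zero, so some aspherical summand $Y$ has a non-zero
  image. In particular $\pi_1Y\to\Gamma$ is non-trivial. In the ordered
  case, it follows from recollection~\ref{three.rec}(d) that $\pi_1Y$ is
  left-orderable.
\end{proof}

\begin{eg}
  The Weeks manifold is hyperbolic and its fundamental group is not
  left-orderable~\cite{CD}. So each of its triangulations is adequate
  for all symmetric monoids, but fails to be adequate for some ordinary
  monoidal category. More generally, the conjecture of Boyer, Gordon and
  Watson~\cite{BGW} predicts that an irreducible rational homology
  $3$-sphere fails condition (ii) of theorem~\ref{three.thm} exactly
  when it is an L-space in the sense of Heegaard Floer homology.
\end{eg}

\section{Appendix A - Zigzag Paths in a Simplicial Set}

For nerves of categories, the description of loop spaces by zigzags goes
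back to Evrard~\cite{Evrard}. We need it for arbitrary simplicial sets.

\begin{recall}[sharp maps]\label{sharp.rec}
  Let $E\to Y$ be a simplicial map. Write $F_\sigma$ for its pullback
  along a simplex $\sigma\colon\Delta[m]\to Y$, and
  $F_v\subseteq F_\sigma$ for the fibre over a vertex $v\in[m]$. If all
  of these inclusions are weak equivalences then every pullback of
  $E\to Y$ is a homotopy pullback~\cite[Theorem~4.1]{Rezk}.
\end{recall}

\begin{lemma}[zigzag paths]\label{path.lem}
  For a simplicial set $B$ put $PB=\colim_nB^{I_n}$, as in
  notation~\ref{zigzag.not}. The inclusion of the constant paths
  $B\to PB$ is a weak equivalence, and every pullback of the endpoint
  map $PB\to B\times B$ is a homotopy pullback.
\end{lemma}

\begin{proof}
  Each $I_n$ may be contracted by a zigzag of simplicial homotopies,
  which remove its end vertices one at a time. This proves the first
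  statement.

  For the second, take a simplex $\sigma=(\sigma_0,\sigma_1)$ of
  $B\times B$ and a vertex $v$ as in recollection~\ref{sharp.rec}, and
  let $F^n_v\subseteq F^n_\sigma$ be the corresponding pullbacks of
  $B^{I_n}$. Define $h\colon\Delta[m]\times I_0\to\Delta[m]$ on vertices
  by
  \begin{equation*}
    h(t,0)=t,\qquad h(t,1)=\max(t,v),\qquad h(t,2)=v.
  \end{equation*}
  For $s,s'\in I_0$ put $h_s(t,s')=h(t,\min(s,s'))$, where the minimum
  is taken in the usual order of the integers. This is order preserving
  in all three variables. So we obtain a homotopy
  $F^n_\sigma\times I_0\to F^{n+1}_\sigma$ which, at time $s$, sends a
  path $\gamma$ over $t$ to the path over $h(t,s)$ which follows the
  reverse of $\sigma_0h_s(t,-)$, then $\gamma$, and then
  $\sigma_1h_s(t,-)$.

  At time $0$ this is the structure map of our colimit. At time $2$ it
  lands in $F^{n+1}_v$, and it is stationary on $F^n_v$. Hence the map
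  of pairs $(F^n_\sigma,F^n_v)\to(F^{n+1}_\sigma,F^{n+1}_v)$ may be
  compressed, relative to $F_v^n$, into $F^{n+1}_v$. On passing to the
  colimit we find that $F_v\to F_\sigma$ is a weak equivalence, and
  recollection~\ref{sharp.rec} applies.
\end{proof}

\end{document}
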